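\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}

\title{Equivalence classes of Wilson loop diagrams via K\H{o}nig's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agarwala, Fryer and Yeats proved that two weakly admissible Wilson loop diagrams have the same positroid exactly when one can be reached from the other by exchanging exact subdiagrams. We give a short proof, which uses only the basic theorems on bipartite matchings and the number of edges in a triangulated polygon. We also recover the sizes of the equivalence classes and their correspondence with classes of parallel faces of an associahedron.
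\end{abstract}

\section{Introduction}

Wilson loop diagrams index the terms of an expansion of scattering amplitudes in SYM $N=4$ theory. Agarwala and Marin-Amat \cite{AMA} attached a matroid $M(W)$ to each weakly admissible diagram $W$ and showed that it is a positroid, so that it labels a cell of the positive Grassmannian \cite{Postnikov}. This paper concerns the question of when two diagrams label the same cell.

By \cite[Theorem 1.18]{AMA}, the matroid is unchanged when an exact subdiagram is exchanged for another on the same vertices. The main theorem of Agarwala, Fryer and Yeats \cite[Theorem 3.25]{AFY} says that these exchanges account for all coincidences. Theirs is the only proof of the full statement that we know of. It first decomposes a diagram uniquely into maximal exact subdiagrams, by splitting the dual tree of a polygon dissection. It then builds on results of \cite{AMA} about circuits and flats to show that the vertices outside a maximal exact subdiagram form a cyclic flat of known rank, and that exact subdiagrams give uniform matroids.

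We prove the same statement (Theorem~\ref{thm:main}) without the decomposition, the theory of flats, or uniformity. K\H{o}nig's theorem writes the rank function $\rho$ of the \emph{dual} of $M(W)$ as a minimum over sets of propagators. This formula shows directly that exchanges preserve $\rho$, and that a set $S$ of at least four vertices lies in an exact subdiagram precisely when $\rho(S)=3$. Given two diagrams with the same matroid, we enlarge the support of a propagator on which they disagree to a maximal set with $\rho=3$, make one exchange there, and induct. Short proofs of the other two principal results of \cite{AFY} follow (Corollary~\ref{cor:classes} and Theorem~\ref{thm:assoc}).

Several ingredients have earlier sources. The polygon model, and the link between exactness and triangulations, come from \cite{AFY}; our Lemma~\ref{lem:count} is a version of their Lemma 3.12 with a shorter count. Marcott \cite{Marcott} studied $M(W)$ within the theory of transversal matroids and their minimal presentations, including exact subfamilies of general set systems; see also \cite{ADY}. The rank formula for transversal matroids is classical \cite{Oxley}, and the inequality in Lemma~\ref{lem:invariant} is the usual submodularity argument for tight sets. The closest general result is the theorem of Mason and Bondy \cite{Mason,Bondy} that a transversal matroid has a unique maximal presentation: the maximal sets $S$ chosen in our proof are members of that presentation. We do not assume that theorem, or any lemma of \cite{AFY,AMA,Marcott}.

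\subsection{Roadmap}

Section~\ref{sec:background} gives the definitions and the textbook facts that we use. In Section~\ref{sec:main} we show that exchanges preserve weak admissibility (Subsection~\ref{sec:polygon}), draw two consequences from the rank formula (Subsection~\ref{sec:rank}), and prove the main theorem (Subsection~\ref{sec:proof}). Section~\ref{sec:assoc}, on which the main theorem does not depend, treats the associahedron.

\section{Background}\label{sec:background}

The diagrams, their equivalence relation and their matroids are those of \cite[Section 2]{AFY}.

\subsection{Diagrams and their equivalence}

The set $[n]=\{1,\dots,n\}$ of \emph{vertices} is ordered cyclically, with indices read modulo $n$.

\begin{dfn}
A \emph{Wilson loop diagram} $W=(\cP,[n])$ is specified by a set $\cP$ of unordered pairs from $[n]$, its \emph{propagators}. The \emph{support} of $p=(i,j)$ is $V(p)=\{i,i+1,j,j+1\}$, and for a set $Q$ of propagators we put $V(Q)=\bigcup_{p\in Q}V(p)$. The diagram is \emph{weakly admissible} if
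\begin{enumerate}
\item[(D)] $|V(Q)|\ge |Q|+3$ for every non-empty $Q\subseteq\cP$, and
\item[(N)] no two propagators \emph{cross}, where $(i,j)$ and $(k,l)$ cross if $i<k<j<l$.
\end{enumerate}
\end{dfn}

For $n\le3$ condition (D) allows no propagators, so we assume $n\ge4$.

\begin{dfn}
Let $W=(\cP,[n])$ and $W'=(\cP',[n])$ be weakly admissible. A set $P\subseteq\cP$, or the subdiagram $(P,V(P))$, is \emph{exact} if $|V(P)|=|P|+3$. We say that $W$ and $W'$ differ by an \emph{exchange} if there are exact sets $P\subseteq\cP$ and $P'\subseteq\cP'$ with
\[
V(P)=V(P')\qquad\text{and}\qquad \cP\setminus P=\cP'\setminus P'.
\]
They are \emph{equivalent}, written $W\sim W'$, if they are joined by a sequence of exchanges through weakly admissible diagrams.
\end{dfn}

By (D), each single propagator forms an exact set. Also, for exact $P\subseteq\cP$,
\begin{equation}\label{eq:full}
P=\{q\in\cP : V(q)\subseteq V(P)\},
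\end{equation}
because adjoining a further such $q$ to $P$ would violate (D).

\subsection{The matroid of a diagram}

A set $I\subseteq[n]$ is independent in $M(W)$ if each $U\subseteq I$ meets the supports of at least $|U|$ propagators. Form the bipartite graph joining each $p\in\cP$ to the vertices in $V(p)$. By Hall's theorem, $I$ is independent exactly when it can be matched into $\cP$. Thus the rank $\rk(X)$ of $X\subseteq[n]$ is the largest size of a matching between $X$ and $\cP$.

K\H{o}nig's theorem states that the largest size of a matching in a bipartite graph equals the smallest size of a set of nodes covering all edges; see \cite[Chapter 1]{LP} for both theorems. A cover that uses the propagators $\cP\setminus Q$ and no others must contain $V(Q)\cap X$, and needs nothing more. Hence
\begin{equation}\label{eq:konig}
\rk(X)=\min_{Q\subseteq\cP}\bigl(|\cP|-|Q|+|V(Q)\cap X|\bigr).
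\end{equation}
If $W$ is weakly admissible, then (D) gives $\rk([n])=|\cP|$. The rank function of the dual matroid, $\rho_W(S)=|S|+\rk([n]\setminus S)-\rk([n])$, is therefore
\begin{equation}\label{eq:rho}
\rho_W(S)=\min_{Q\subseteq\cP}\bigl(|S\cup V(Q)|-|Q|\bigr).
\end{equation}
A matroid and its dual determine each other, so $M(W)=M(W')$ if and only if $\rho_W=\rho_{W'}$.

\subsection{Chords of a polygon}

Fix a convex $n$-gon with \emph{corners} labeled $1,\dots,n$ in order, and view a pair $(i,j)$ as the chord joining corners $i$ and $j$. The chords $(a,a+1)$ are \emph{sides} and the others are \emph{diagonals}. A \emph{dissection} is a set of pairwise non-crossing diagonals. It cuts the $n$-gon into convex \emph{cells}. The propagators of a weakly admissible diagram form a dissection, since (D) excludes sides.

We use one standard fact. Among $m\ge2$ corners there are at most $2m-3$ pairwise non-crossing chords, with equality exactly when they are the edges, boundary included, of a triangulation of the convex hull. Indeed, any non-crossing family extends to a triangulation, which for $m\ge3$ has $m$ boundary edges and $m-3$ interior edges. For $m=2$ we regard the single chord as a triangulation.

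\section{Triangulations, ranks, and equivalence of diagrams}\label{sec:main}

\subsection{Exact subdiagrams in the polygon}\label{sec:polygon}

We first show that an exact set triangulates a polygon that depends only on its support.

\begin{lem}\label{lem:count}
Let $Q$ be a non-empty dissection, and let $E=\{a : a,a+1\in V(Q)\}$. Then $|V(Q)|\ge|Q|+3$. If equality holds, then $Q$ and the sides with both ends in $E$ form a triangulation of $\conv E$. In particular, every dissection is a weakly admissible diagram.
\end{lem}

\begin{proof}
The ends of each member of $Q$ lie in $E$, so $V(Q)=E\cup(E+1)$. The number of sides with both ends in $E$ is thus $|E\cap(E+1)|=2|E|-|V(Q)|$. Together with $Q$ they are non-crossing chords on $E$, so
\[
|Q|+2|E|-|V(Q)|\le 2|E|-3,
\]
with equality only for a triangulation.
\end{proof}

\begin{lem}\label{lem:exchange}
Let $W=(\cP,[n])$ and $W'=(\cP',[n])$ be weakly admissible, and let $P\subseteq\cP$ and $P'\subseteq\cP'$ be exact with $V(P)=V(P')$. Then $W''=((\cP\setminus P)\cup P',[n])$ is weakly admissible and differs from $W$ by an exchange.
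\end{lem}

\begin{proof}
Put $E=\{a:a,a+1\in V(P)\}$, which contains the ends of all members of $P'$. Let $q\in\cP\setminus P$. By \eqref{eq:full}, $q$ has an end $i\notin E$; in particular $q\notin P'$. Let $a$ and $b$ be the nearest points of $E$ on either side of $i$. The chord $(a,b)$ is a boundary edge of $\conv E$, so by Lemma~\ref{lem:count} it is a side or a member of $P$, and $q$ does not cross it. Both ends of $q$ therefore lie on the closed arc from $a$ to $b$ through $i$. This arc has no point of $E$ in its interior, so $q$ crosses no member of $P'$. Hence $(\cP\setminus P)\sqcup P'$ is a dissection, and it is weakly admissible by Lemma~\ref{lem:count}.
\end{proof}

\subsection{Exact subdiagrams in the dual matroid}\label{sec:rank}

Formula \eqref{eq:rho} yields one lemma for each direction of the theorem.

\begin{lem}\label{lem:invariant}
If $W$ and $W'$ differ by an exchange, then $\rho_W=\rho_{W'}$.
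\end{lem}

\begin{proof}
Let $P\subseteq\cP$ be the exact set being exchanged. If $Q\subseteq\cP$ meets $P$, then (D) applied to $P\cap Q$ gives
\[
|V(P)\setminus V(Q)|\le |V(P)|-|V(P\cap Q)|\le (|P|+3)-(|P\cap Q|+3)=|P\setminus Q|.
\]
So replacing $Q$ by $Q\cup P$ does not increase $|S\cup V(Q)|-|Q|$. The minimum in \eqref{eq:rho} may thus be taken over the sets $R$ and $R\cup P$ with $R\subseteq\cP\setminus P$. These terms involve $P$ only through $V(P)$ and $|P|=|V(P)|-3$, and so they are the same for $W$ and $W'$.
\end{proof}

\begin{lem}\label{lem:detect}
Let $W=(\cP,[n])$ be weakly admissible, and let $S\subseteq[n]$ have at least four elements. Then $\rho_W(S)=3$ if and only if $S\subseteq V(Q)$ for some exact $Q\subseteq\cP$.
\end{lem}

\begin{proof}
The term $Q=\emptyset$ of \eqref{eq:rho} is $|S|\ge4$. Every other term satisfies
\[
|S\cup V(Q)|-|Q|\ \ge\ |V(Q)|-|Q|\ \ge\ 3,
\]
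with equality throughout precisely when $S\subseteq V(Q)$ and $Q$ is exact.
\end{proof}

\subsection{Diagrams with the same matroid}\label{sec:proof}

\begin{thm}[{\cite[Theorem 3.25]{AFY}}]\label{thm:main}
For weakly admissible Wilson loop diagrams $W=(\cP,[n])$ and $W'=(\cP',[n])$, we have $M(W)=M(W')$ if and only if $W\sim W'$.
\end{thm}

\begin{proof}
If $W\sim W'$, then $M(W)=M(W')$ by Lemma~\ref{lem:invariant}.

Conversely, suppose $M(W)=M(W')$, and write $\rho=\rho_W=\rho_{W'}$. Both $|\cP|$ and $|\cP'|$ equal the rank of the matroid. We induct on $|\cP'\setminus\cP|$; if it is zero, then $W=W'$.

Otherwise take $p\in\cP'\setminus\cP$. Since $\{p\}$ is exact in $W'$, Lemma~\ref{lem:detect} gives $\rho(V(p))=3$. Choose $S\supseteq V(p)$ maximal subject to $\rho(S)=3$. By the same lemma, $S\subseteq V(P)$ for some exact $P\subseteq\cP$, and $\rho(V(P))=3$. Maximality forces $S=V(P)$. In the same way $S=V(P')$ for some exact $P'\subseteq\cP'$.

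Exchange $P$ for $P'$ in $W$. By Lemma~\ref{lem:exchange} this gives a weakly admissible diagram $W''=(\cP'',[n])$ with $W\sim W''$, and by Lemma~\ref{lem:invariant} we have $M(W'')=M(W')$. By \eqref{eq:full}, $P'$ contains every propagator of $W'$ supported in $S$, so it contains $p$ and all of $P\cap\cP'$. Hence $\cP''\supseteq(\cP\cap\cP')\cup\{p\}$, and $|\cP'\setminus\cP''|<|\cP'\setminus\cP|$. By induction $W''\sim W'$, and so $W\sim W'$.
\end{proof}

\begin{eg}
On $[8]$ take $\cP=\{(1,4),(2,4),(5,7),(5,8)\}$ and $\cP'=\{(1,3),(1,4),(5,8),(6,8)\}$, as in \cite[Example 2.11]{AFY}. The choice $p=(1,3)$ gives $S=\{1,2,3,4,5\}$, and $\{(1,4),(2,4)\}$ is exchanged for $\{(1,3),(1,4)\}$. Next $p=(6,8)$ gives $S=\{5,6,7,8,1\}$, and a second exchange reaches $\cP'$.
\end{eg}

The proof of the main theorem is complete. We next describe and count the members of a class, as in \cite[Corollaries 3.15 and 3.26]{AFY}. Given $W$, cut the $n$-gon along the boundaries of all its non-triangular cells. The pieces are those cells, together with some convex polygons triangulated by $W$, which we call its \emph{triangulated regions}.

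\begin{cor}\label{cor:classes}
Two weakly admissible diagrams on $[n]$ are equivalent if and only if they have the same non-triangular cells. If the triangulated regions of $W$ have $m_1,\dots,m_r$ corners, then the number of weakly admissible diagrams with matroid $M(W)$ is
\[
\prod_{s=1}^r\frac1{m_s-1}\binom{2m_s-4}{m_s-2}.
\]
\end{cor}

\begin{proof}
By Lemma~\ref{lem:count}, an exchange only retriangulates a convex polygon, so it preserves the non-triangular cells.

Conversely, diagrams with the same non-triangular cells have the same triangulated regions. It suffices to show that changing the triangulation of one region is an exchange. Let $B$ be the set of its corners, where we may assume $|B|\ge4$. Let $P$ be the set of propagators with both ends in $B$, either before or after the change. Counting the edges of the triangulation that are not sides gives
\[
|P|=2|B|-3-|B\cap(B+1)|=|B\cup(B+1)|-3>0.
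\]
Since $V(P)\subseteq B\cup(B+1)$, condition (D) forces $V(P)=B\cup(B+1)$. So $P$ is exact, with the same support before and after the change.

The formula now follows from Theorem~\ref{thm:main}, since its $s$th factor is the Catalan number that counts triangulations of a convex $m_s$-gon.
\end{proof}

\begin{rmk}
In \cite[Corollary 3.26]{AFY} the parameters are described as sizes of supports. They should be read as numbers of corners, as above. For instance, $\{(1,4),(2,4)\}$ on $[8]$ has a support of size five, but it triangulates a quadrilateral and its class has two members.
\end{rmk}

\section{Equivalence classes in the associahedron}\label{sec:assoc}

\subsection{The secondary polytope}

For a triangulation $t$ of our $n$-gon, let $s_t\in\R^n$ have as its $i$th coordinate the total area of the triangles of $t$ at corner $i$. The convex hull $A_n$ of these points is a realization of the associahedron \cite[Example 9.11]{Ziegler}, \cite[Chapter 7]{GKZ}. Precisely, the map
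\[
\cP\longmapsto F_{\cP}=\conv\{s_t : t\supseteq\cP\}
\]
is an inclusion-reversing bijection from dissections to non-empty faces of $A_n$, and $\dim F_{\cP}=n-3-|\cP|$. Following \cite[Section 4.1]{AFY}, we call two faces \emph{parallel} when they are translates of each other.

\subsection{Parallel faces and equivalent diagrams}

\begin{thm}[{\cite[Propositions 4.3 and 4.5, Theorem 4.6]{AFY}}]\label{thm:assoc}
Weakly admissible diagrams $(\cP,[n])$ and $(\cP',[n])$ are equivalent if and only if $F_{\cP}$ and $F_{\cP'}$ are parallel. Hence the equivalence classes are in bijection with the classes of parallel non-empty faces of $A_n$.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:classes}, we must show that the faces are translates exactly when the dissections have the same non-triangular cells.

A triangulation $t\supseteq\cP$ is an independent choice of a triangulation of each cell of $\cP$, and $s_t$ is the sum of the contributions of the cells. The triangular cells contribute a fixed vector. So the non-triangular cells determine $F_{\cP}$ up to translation.

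Conversely, an edge of $F_{\cP}$ joins points $s_t$ and $s_{t'}$, where $t$ and $t'$ contain $\cP$ and differ in the diagonal of one quadrilateral. At each corner of that quadrilateral, one of $t,t'$ counts its whole area and the other counts only one of its triangles. Thus, as observed in \cite{AFY}, $s_t-s_{t'}$ is non-zero exactly at the four corners. The $4$-sets arising in this way are all the sets of four corners of a common cell of $\cP$. Translation preserves edge vectors, so parallel faces give the same family of $4$-sets. This family determines the non-triangular cells: distinct cells share at most two corners, so the corner set of the cell containing a member $\{a,b,c,d\}$ is the union of all members containing $a,b,c$.

The last assertion follows because every dissection is weakly admissible (Lemma~\ref{lem:count}).
\end{proof}

\section{Conclusion}

Condition (D) is a lower bound on the quantity that K\H{o}nig's theorem minimizes, and the exact subdiagrams are the cases of equality. This is why the matroid detects the sets lying in their supports and is insensitive to the arrangement of propagators within them. The polygon enters the proof of Theorem~\ref{thm:main} only to ensure that the intermediate diagrams are weakly admissible.

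\end{document}
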